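\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\title[Thermal insulation without a perimeter bound]{Optimal thermal insulation over $M$-uniform domains without a perimeter bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

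\begin{abstract}
We show that the thermal insulation energy of Bucur, Buttazzo and Nitsch has a minimizer among all $M$-uniform domains of given volume in a ball. This removes the perimeter bound from an existence theorem of Du, Li and Wang. They asked whether perimeters stay bounded along minimizing sequences, and we show that they need not. For every $M>\sqrt2$, which is the sharp range, there are smooth heat sources whose only optimal shape has infinite perimeter. For $\sqrt2<M<\sqrt3$ the same happens for some nonnegative sources of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^n$, $n\ge2$, be a conducting body heated by a source $f$ and coated with a thin layer of insulator of total amount $m>0$. When the insulator is distributed optimally, its thickness is proportional to $|u|$, where the temperature $u$ minimizes
\begin{equation}\label{classical}
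\frac12\int_\Omega|\nabla u|^2\,dx+\frac1{2m}\Big(\int_{\partial\Omega}|u|\,d\Hn\Big)^2-\int_\Omega fu\,dx .
\end{equation}
Bucur, Buttazzo and Nitsch \cite{BBN,BBN1} proposed to minimize \eqref{classical} also over the bodies $\Omega$ of a given volume. For $f\equiv1$, Della Pietra, Nitsch, Scala and Trombetti \cite{DNST} proved that the ball is optimal. The stability of the ball for radial sources is analyzed in \cite{HLL}. This paper concerns general sources.

\subsection{Existence of minimizers under a perimeter bound}
Du, Li and Wang \cite{DLW} studied the problem in the following class.

\begin{definition}\label{uniform}
Let $M>1$. A domain $\Omega$ is $M$-uniform if any $x_1,x_2\in\overline\Omega$ are joined by a curve $\gamma\subset\overline\Omega$ of length at most $M|x_1-x_2|$ such that
\[
\dist(z,\partial\Omega)\ge\frac1M\min\{|z-x_1|,|z-x_2|\}\qquad\text{for all }z\in\gamma .
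\]
\end{definition}

Fix a ball $D=B_R$ and $0<V_0\le|D|$. Let $\M$ be the class of $M$-uniform domains $\Omega\subset D$ with $|\Omega|=V_0$. By \cite[Theorem 1.4]{DLW}, for $f\in L^2(D)$ there is an optimal shape among those $\Omega\in\M$ whose perimeter $P(\Omega)$ is at most a prescribed number $\Lambda$. The bound is used to make sense of the boundary integral on the limit domain and to prove its lower semicontinuity. Two questions remain, the second of which is raised in \cite[Section 1.5]{DLW}.

\begin{problem}\label{p1}
Is there an optimal shape in the whole class $\M$?
\end{problem}

\begin{problem}\label{p2}
If one minimizes over the domains of finite perimeter in $\M$, do the perimeters stay bounded along a minimizing sequence?
\end{problem}

\subsection{Formulation over domains of infinite perimeter}
Let $\partial_*\Omega$ be the set of points at which $\Omega$ has neither density $0$ nor density $1$. If $\Omega\in\M$ and $u\in H^1(\Omega)$, then for $\Hn$-a.e. $x\in\partial\Omega$ there is a unique number $u^*(x)$ with
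\[
\lim_{r\to0}r^{-n}\int_{\Omega\cap B_r(x)}|u-u^*(x)|\,dy=0;
\]
see Section 2. We set
\[
T(u,\Omega)=\int_{\partial_*\Omega}|u^*|\,d\Hn\in[0,\infty]
\]
and minimize
\begin{equation}\label{functional}
\J_m(u,\Omega)=\frac12\int_\Omega|\nabla u|^2\,dx+\frac1{2m}T(u,\Omega)^2-\int_\Omega fu\,dx
\end{equation}
over $\A=\{(u,\Omega):\Omega\in\M,\ u\in H^1(\Omega)\}$. If $P(\Omega)<\infty$, then $\partial_*\Omega$ agrees $\Hn$-a.e. with the reduced boundary, so \eqref{functional} is the functional of \cite{DLW}. The domain of a minimizing pair is called an \emph{optimal shape}.

We say that $f\in L^1(D)$ has \emph{finite energy} if
\begin{equation}\label{finiteenergy}
\int_D|f||\varphi|\,dx\le C\|\varphi\|_{H^1(\R^n)}\qquad\text{for all }\varphi\in H^1(\R^n).
\end{equation}
This holds for $f\in L^{2n/(n+2)}(D)$ if $n\ge3$, and for $f\in L^q(D)$, $q>1$, if $n=2$.

\subsection{Main results}
The answer to Problem \ref{p1} is positive.

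\begin{theorem}\label{existence}
Let $M\ge\sqrt2$ and $m>0$, and let $f$ have finite energy. Then $\J_m$ attains its minimum over $\A$. Every minimizing sequence has a subsequence whose domains converge in $L^1$ to an optimal shape. Every minimizer $(u,\Omega)$ satisfies
\begin{equation}\label{insulated}
T(u,\Omega)\,\Hn\big(\partial_*\Omega\cap\{u^*\neq0\}\big)\le m\int_\Omega|f|\,dx .
\end{equation}
\end{theorem}

For $f\ge0$ and $M>\sqrt2$, condition \eqref{finiteenergy} is also necessary; see Remark \ref{necessary}. By \eqref{insulated}, the insulated part of an optimal boundary has finite area. The rest of the boundary need not, and the answer to Problem \ref{p2} is negative for every $M$ that allows a nonconvex shape.

\begin{theorem}\label{smooth}
{\rm(i)} If $M<\sqrt2$, then $\M$ is empty. If $M=\sqrt2$, then every $\Omega\in\M$ has convex closure, and $P(\Omega)\le P(D)$.

{\rm(ii)} Let $M>\sqrt2$ and $0<V_0<|D|$. There are $\Omega_0\in\M$ with $P(\Omega_0)=\infty$ and $m_0>0$ such that, for every $0<m\le m_0$, some $f\in C^\infty(\overline D)$ has the following properties.
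\begin{itemize}
\item[(a)] Up to null sets, $\Omega_0$ is the only optimal shape.
\item[(b)] $P(\Omega_i)\to\infty$ along every minimizing sequence $(u_i,\Omega_i)$.
\item[(c)] The infimum of $\J_m$ over the pairs in $\A$ with $P(\Omega)<\infty$ equals $\min_\A\J_m$, and it is not attained.
\end{itemize}
\end{theorem}

These smooth sources change sign. However, a sign condition alone does not restore the perimeter bound.

\begin{theorem}\label{positive}
Let $\sqrt2<M<\sqrt3$ and $0<V_0<|D|$. There are $\Omega_0\in\M$ with $P(\Omega_0)=\infty$ and $m_0>0$ such that, for every $0<m\le m_0$, properties {\rm(a)--(c)} hold for some $f\ge0$ of finite energy. If $n\ge3$, one can also arrange that $f\in L^q(D)$ for all $1\le q<\frac{2n}{n+2}$.
\end{theorem}

\subsection{Some further remarks}
The sources in Theorem \ref{positive} are highly concentrated. We do not know whether an optimal shape can have infinite perimeter when $f$ is both nonnegative and square integrable.

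For Robin energies, Bucur and Giacomini \cite{BG} and Buttazzo and Maiale \cite{BM} obtain optimal sets of finite perimeter by showing that the state is bounded away from zero. We follow them in extending $u$ by zero, but our state may vanish on the boundary. Hinz, Rozanova-Pierrat and Teplyaev \cite{HRT} prove existence for Robin problems on uniform domains with possibly fractal boundary. Their boundary measure is a separate variable subject to uniform growth bounds, so their results do not cover \eqref{functional}.

In our examples we choose the state first and take $f$ to be minus its Laplacian. Buttazzo and Shrivastava \cite{BS} used this idea to make any quasi-open set optimal for the Dirichlet energy. Here a competitor may also move the insulator, and we exclude this by a calibration argument. In Theorem \ref{positive} we add many small hot spots, which reward a competitor for covering $\Omega_0$. That proof needs a domain of infinite perimeter with a Lipschitz torsion function. We build it by repeated small perturbations placed according to the size of the gradient, in the spirit of Lewis and Vogel \cite{LV}.

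\subsection{Notations}
A domain is a connected open set. We write $E^r=\{x:\dist(x,E)<r\}$, and
$d_\Omega(x)=\dist(x,\R^n\setminus\Omega)-\dist(x,\Omega)$ is the signed distance. The expression $\dv(u\sigma)$ stands for the function $u\dv\sigma+\sigma\cdot\nabla u$. We write $\J_m^f$ when the source has to be displayed. Constants $C,c>0$ may change from line to line and never depend on the competitor $(u,\Omega)\in\A$.

\section{Preliminaries on $M$-uniform domains}

We use three known facts, with constants depending only on $n,M,R,V_0$.
\begin{itemize}
\item[(P1)] Every sequence in $\M$ has a subsequence converging in $L^1$ to an element of $\M$ \cite[Theorem 1.2]{DLW}.
\item[(P2)] Each $\Omega\in\M$ has positive lower density at every boundary point. There is $\delta>0$ with $|(\partial\Omega)^r|\le Cr^\delta$ for $0<r\le1$ \cite[Proposition 2.4, Lemma 3.1]{DLW}. In particular $|\partial\Omega|=0$.
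\item[(P3)] If $\Omega\in\M$ and $w\in H^1(\Omega)$ has mean $\bar w$, then $w-\bar w$ extends to a function $\varphi\in H^1_0(B_{2R})$ with $\|\varphi\|_{H^1}\le C\|\nabla w\|_{L^2(\Omega)}$. This combines the extension theorem of Jones \cite{Jo} with the Poincar\'e inequality \cite[Theorem 4.1]{DLW}.
\end{itemize}
For a function in $H^1(\R^n)$, $\Hn$-a.e. point is a Lebesgue point \cite{EG}. Hence, by (P2) and (P3), the trace $u^*$ is well defined and equals the Lebesgue value of any $H^1$ extension of $u$. Note also that an $L$-bi-Lipschitz map of $\R^n$ takes $M$-uniform domains to $L^2M$-uniform domains.

\begin{lemma}\label{ball}
Balls and half-spaces are $\sqrt2$-uniform.
\end{lemma}

\begin{proof}
Write the two points as $z\pm\xi$ and put $\ell=|\xi|$. We look for $y$ with $d_\Omega(y)\ge\ell$ and $|y-(z\pm\xi)|\le\sqrt2\,\ell$. Since $d_\Omega$ is concave on $\overline\Omega$, the two segments from $z\pm\xi$ to $y$ then form an admissible curve.

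If $d_\Omega(z)\ge\ell$, take $y=z$. Otherwise let $h=\ell-d_\Omega(z)$, let $e$ be the inner normal at the boundary point nearest to $z$, and take $y=z+he$. Then $d_\Omega(y)=\ell$ and $|\xi\cdot e|\le\ell-h$. Hence $|he\pm\xi|^2\le h^2+\ell^2+2h(\ell-h)\le2\ell^2$.
\end{proof}

\begin{lemma}\label{midpoint}
Let $\Omega$ be $M$-uniform and $\kappa=\sqrt{M^2-1}-1$. Then
\[
d_\Omega\Big(\frac{x_1+x_2}2\Big)\ge-\kappa\,\frac{|x_1-x_2|}2\qquad\text{for all }x_1,x_2\in\overline\Omega .
\]
\end{lemma}

\begin{proof}
Let $|x_1-x_2|=2\ell>0$. The curve of Definition \ref{uniform} contains a point $y$ with $|y-x_1|=|y-x_2|=s\in[\ell,M\ell]$. We have $d_\Omega(y)\ge s/M$, and $y$ is at distance $\sqrt{s^2-\ell^2}$ from the midpoint. The function $s/M-\sqrt{s^2-\ell^2}$ is decreasing and equals $-\kappa\ell$ at $s=M\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}(i)]
If $M\le\sqrt2$, then $\kappa\le0$. So $\overline\Omega$ is closed under midpoints and is convex. As $|\partial\Omega|=0$, this gives $P(\Omega)\le P(D)$. Now let $x_1$ be a point where the boundary of $\overline\Omega$ is differentiable, and let $x_2\to x_1$ along that boundary. The midpoint has depth $o(|x_1-x_2|)$, which is impossible if $\kappa<0$.
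\end{proof}

For $M<\sqrt3$ the exterior is thick at every scale.

\begin{lemma}\label{escape}
Let $\sqrt2\le M<\sqrt3$. There is $\beta=\beta(M)\in(0,1)$ with the following property. If $\Omega\in\M$ and $x\notin\Int\overline\Omega$, there is a $1$-Lipschitz curve $\gamma:[0,\infty)\to\R^n$ with $\gamma(0)=x$ and $\dist(\gamma(t),\Omega)\ge\beta t$.
\end{lemma}

\begin{proof}
Put $\rho=\dist(\cdot,\Omega)$. By the Arzel\`a--Ascoli theorem we may assume $\rho(x)>0$. Let $\rho(z)>0$, and let $x_1,x_2\in\overline\Omega$ be nearest points to $z$, seen from $z$ under the angle $\theta$. Lemma \ref{midpoint} gives
\[
1-\cos(\theta/2)\le\kappa\sin(\theta/2),\qquad\text{that is,}\qquad\tan(\theta/4)\le\kappa .
\]
Since $\kappa<\sqrt2-1=\tan(\pi/8)$, we get $\theta\le\theta_0:=4\arctan\kappa<\pi/2$. The one-sided derivative of $\rho$ at $z$ in the direction $e=(z-x_1)/\rho(z)$ is the minimum of $e\cdot(z-x_2)/\rho(z)$ over all nearest points $x_2$. It is therefore at least $2\beta:=\cos\theta_0$.

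Consider the times $\tau$ for which some $1$-Lipschitz curve on $[0,\tau]$ starts at $x$ and satisfies $\rho(\gamma(t))\ge\rho(x)+\beta t$. They form a closed interval, again by Arzel\`a--Ascoli. Any such curve can be prolonged by a short segment, so the interval is $[0,\infty)$. A diagonal argument finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{existence}}

The following dual formula takes the place of the perimeter bound.

\begin{lemma}\label{dual}
For every $(u,\Omega)\in\A$,
\begin{equation}\label{dualformula}
T(u,\Omega)=\sup\Big\{\int_\Omega\dv(u\sigma)\,dx:\ \sigma\in C_c^\infty(\R^n,\R^n),\ |\sigma|\le1\Big\}.
\end{equation}
If this number is finite, then $u\chi_\Omega\in BV(\R^n)$ and $|D^s(u\chi_\Omega)|(\R^n)=T(u,\Omega)$.
\end{lemma}

\begin{proof}
Let $\tilde u\in H^1(\R^n)$ be a compactly supported extension of $u$, and let $v=u\chi_\Omega$. The supremum is the total variation of the distribution $Dv-\chi_\Omega\nabla u$, which is supported in the null set $\partial\Omega$. So it is finite exactly when $v\in BV$, and it then equals $|D^sv|(\R^n)$.

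Suppose $v\in BV$. At a Lebesgue point $x$ of $\tilde u$, the function $v$ fails to have an approximate limit exactly when $x\in\partial_*\Omega$ and $u^*(x)\ne0$. By \cite[Theorem 3.78]{AFP}, $\Hn$-a.e. such point is a jump point, and the one-sided limits can only be $0$ and $u^*(x)$. Thus $|D^jv|(\R^n)=T(u,\Omega)$. At every other Lebesgue point of $\tilde u$, either $v$ or $v-\tilde u$ has approximate limit $0$. These two functions have the same Cantor part, so $D^cv=0$ by \cite[Proposition 3.92]{AFP}. This proves \eqref{dualformula} when $v\in BV$.

It remains to show that $T(u,\Omega)<\infty$ implies $v\in BV$. Treating the positive and negative parts separately, we may assume $\tilde u\ge0$. For $t>0$, up to an $\Hn$-null set,
\[
\partial_*\{v>t\}\subset\partial_*\{\tilde u>t\}\cup\big(\partial_*\Omega\cap\{u^*\ge t\}\big).
\]
By Federer's criterion \cite{EG}, $P(E)\le\Hn(\partial_*E)$ for every measurable set $E$. Hence
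\[
\int_0^\infty P(\{v>t\})\,dt\le\|\nabla\tilde u\|_{L^1}+T(u,\Omega)<\infty,
\]
and $v\in BV$ by the coarea formula.
\end{proof}

We record three consequences. First, $T(u+w,\Omega)=T(u,\Omega)$ for $w\in H^1_0(\Omega)$. Second, the Poincar\'e inequality for $BV$ functions supported in $\overline D$ gives
\begin{equation}\label{L1}
\|u\|_{L^1(\Omega)}\le C\big(\|\nabla u\|_{L^2(\Omega)}+T(u,\Omega)\big).
\end{equation}
Third,
\begin{equation}\label{flux}
\Big|\int_\Omega\dv(u\sigma)\,dx\Big|\le T(u,\Omega)\qquad\text{if }|\sigma|\le1\text{ in }D\text{ and }\dv\sigma\in L^\infty(D).
\end{equation}
Indeed, mollifying $\sigma(\lambda\,\cdot)$ with $\lambda\uparrow1$ gives smooth fields bounded by $1$ that converge to $\sigma$ in $L^2(D)$, together with their divergences.

\begin{proof}[Proof of Theorem \ref{existence}]
The class $\M$ is nonempty by Lemma \ref{ball}. By (P3) and \eqref{L1}, each $u$ has an extension with $\|\tilde u\|_{H^1(\R^n)}\le C(\|\nabla u\|_{L^2(\Omega)}+T(u,\Omega))$. By \eqref{finiteenergy}, $\J_m$ is therefore bounded below, and the extensions are bounded along any minimizing sequence $(u_i,\Omega_i)$.

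Using (P1), pass to a subsequence with $\tilde u_i\rightharpoonup u$ in $H^1(\R^n)$ and $\chi_{\Omega_i}\to\chi_\Omega$ a.e., where $\Omega\in\M$. Then $\chi_{\Omega_i}\tilde u_i\rightharpoonup\chi_\Omega u$ and $\chi_{\Omega_i}\nabla\tilde u_i\rightharpoonup\chi_\Omega\nabla u$ in $L^2$. So the Dirichlet integral is lower semicontinuous. Each integral in \eqref{dualformula} converges, so $T$ is lower semicontinuous as well.

Let $\mathcal G>0$ be the kernel of $(1-\Delta)^{-1}$. Condition \eqref{finiteenergy} says that $\mathcal G(x-y)|f(x)||f(y)|$ is integrable on $D\times D$. Hence
\[
\|f(\chi_{\Omega_i}-\chi_\Omega)\|_{H^{-1}}^2\le\iint_{(\Omega_i\triangle\Omega)^2}\mathcal G(x-y)|f(x)||f(y)|\,dx\,dy\to0,
\]
and $\int_{\Omega_i}fu_i\to\int_\Omega fu$. Thus $(u,\Omega)$ is a minimizer.

For \eqref{insulated} we use the usual truncation $u_t=\operatorname{sgn}(u)(|u|-t)^+$ of a minimizer. It does not increase the Dirichlet integral, so minimality gives
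\[
\frac{T(u,\Omega)+T(u_t,\Omega)}{2m}\int_{\partial_*\Omega}\min\{|u^*|,t\}\,d\Hn\le t\int_\Omega|f|\,dx .
\]
Divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{An $M$-uniform domain of infinite perimeter}

In this section we construct the domain $\Omega_0$ used in both examples. The \emph{torsion function} of $\Omega$ is the solution $v\in H_0^1(\Omega)$ of $-\Delta v=1$, extended by zero.

\begin{proposition}\label{domain}
Let $M>\sqrt2$ and $0<V_0<|D|$. There is $\Omega_0\in\M$ such that:
\begin{itemize}
\item[(i)] $P(\Omega_0)=\infty$ and $\Omega_0=\Int\overline{\Omega_0}$;
\item[(ii)] $D\cap B_{r_1}(p)\subset\Omega_0$ for some $p\in\partial D$ and $0<r_1<R$;
\item[(iii)] the torsion function of $\Omega_0$ is Lipschitz on $\R^n$;
\item[(iv)] there are smooth domains $E_k\supset\Omega_0$ and diffeomorphisms $\Psi_k\to\mathrm{id}$ in $C^1$, equal to the identity outside a compact subset of $D\setminus B_{r_1}(p)$, with $\Psi_k(E_k)\in\M$.
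\end{itemize}
\end{proposition}

Call an open set $\Omega$ \emph{$(\epsilon,r_0)$-flat} if for all $q\in\partial\Omega$ and $0<r\le r_0$ there is a unit vector $e$ with
\begin{equation}\label{flat}
|d_\Omega(z)-(z-q)\cdot e|\le\epsilon r\qquad\text{for }z\in B_r(q).
\end{equation}
This is a form of Reifenberg flatness, which is known to imply uniformity \cite{LMS}. We need a version with an almost optimal constant.

\begin{lemma}\label{flatuniform}
Let $\sqrt2\le M_0<M_1$. There is $\epsilon\in(0,1)$ with the following property. If $G$ is $M_0$-uniform and $\Omega$ is an $(\epsilon,r_0)$-flat open set with $\|d_\Omega-d_G\|_\infty\le\epsilon r_0$, then $\Omega$ is an $M_1$-uniform domain.
\end{lemma}

\begin{proof}
Fix $M'\in(M_0,M_1)$ and write $d=d_\Omega$.

\smallskip
\noindent\emph{Claim.} If $x\in\overline\Omega$, $|z-x|=r\le r_0/4$ and $d(z)\ge r/M'$, then $z$ is joined to $x$ by a curve of length at most $3r$ on which $d(w)\ge|w-x|/M_1$.

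If $d(x)\ge2r$, use the segment. Otherwise apply \eqref{flat} at scale $4r$ at the boundary point nearest to $x$. On $\overline{B_r(x)}$, the function $d$ is then within $4\epsilon r$ of an affine function with gradient $e$. Put $z'=x+\frac r2e$. For small $\epsilon$ we have $d(z')\ge\frac r2-8\epsilon r\ge\frac r{2M'}$. For $w=(1-t)z+tz'$, $0\le t\le1$, we have $|w-x|\le(1-\frac t2)r$ and
\[
d(w)\ge(1-t)\frac r{M'}+\frac{tr}2-8\epsilon r\ge\Big(1-\frac t2\Big)\frac r{M_1}.
\]
The segment $[z,z']$ has length at most $3r/2$. Repeating the argument from $z'$ proves the claim.

\smallskip
Now let $x_1,x_2\in\overline\Omega$, $\ell=|x_1-x_2|>0$, and $\lambda=\min\{\ell,r_0\}$. If $d(x_1)\ge2\ell$, use the segment. Otherwise there is an $M_0$-uniform domain $G'$ with
\[
|d-d_{G'}|\le\omega:=10M_1\epsilon\lambda\qquad\text{on }B_{2M_1\ell}(x_1).
\]
Indeed, if $10M_1\ell\ge r_0$ take $G'=G$. If not, take the half-space given by \eqref{flat} at scale $10M_1\ell$ at the boundary point nearest to $x_1$.

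Choose $x_i'\in\overline{G'}$ with $|x_i'-x_i|\le\omega$, and join them by a curve $\gamma$ as in Definition \ref{uniform} for $G'$. For small $\epsilon$ it stays in $B_{2M_1\ell}(x_1)$, and
\[
d(z)\ge\frac1{M_0}\min_i|z-x_i|-2\omega\qquad\text{on }\gamma .
\]
Let $s=\eta\lambda$ with $\eta=\min\{1,M_1-M_0\}/12$. If $\epsilon$ is small, $\gamma$ has a subarc from $\partial B_s(x_1)$ to $\partial B_s(x_2)$ that avoids both open balls, and on it $d(z)\ge\min_i|z-x_i|/M'$. Join its ends to $x_1$ and $x_2$ by the claim. The total length is at most $M_0(\ell+2\omega)+6s\le M_1\ell$. These curves also show that $\Omega$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{domain}]
Fix $\sqrt2<M_0<M_1<M$, and let $\epsilon$ be given by Lemma \ref{flatuniform}.

\smallskip
\noindent\emph{Step 1: the initial domain.}
Let $B'\subset D$ be a ball of volume $V_0$, with center $x_0$, tangent to $\partial D$ at $p$. Choose balls $O,O'$ centered on $\partial B'$ whose closures are disjoint and lie in $D$. We will roughen the boundary in $O$ and correct the volume in $O'$.

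Take $0\le\eta\in C_c^\infty(O')$, positive at the center of $O'$, and put $\Phi_t(x)=x-t\eta(x)(x-x_0)$. There is $t_0>0$ such that, for $0\le t\le t_0$, the map $\Phi_t$ is a $\sqrt{M/M_1}$-bi-Lipschitz diffeomorphism with $\Phi_t(B')\subset B'$. The lost volume $\alpha(t)=|B'\setminus\Phi_t(B')|$ is continuous and strictly increasing.

Near $p$, the spheres $\partial B'$ and $\partial D$ are graphs of functions $g_1\ge g_2$ over their common tangent plane. If $\eta_0$ is a cutoff equal to $1$ near $0$, the map
\[
x\mapsto x-\eta_0\big((x-p)/r\big)\,(g_1-g_2)(x')\,e_n
\]
is within $O(r)$ of the identity in $C^1$. For small $r$ it takes $B'$ to a smooth $M_0$-uniform domain $G_1\subset D$ with $0<|G_1|-V_0<\alpha(t_0)$. This domain agrees with $B'$ in $O\cup O'$, and it contains $D\cap B_{r_1}(p)$ for a ball $B_{r_1}(p)$ disjoint from $O\cup O'$. Fix $r_0$ such that $G_1$ is $(\epsilon/2,r_0)$-flat.

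\smallskip
\noindent\emph{Step 2: the iteration.}
We construct smooth domains $G_1\supset G_2\supset\cdots$ with $G_k\setminus G_{k+1}\Subset O$. Writing $v_k$ for their torsion functions, we require:
\begin{itemize}
\item[(A)] $G_k$ is $((1-2^{-k})\epsilon,r_0)$-flat;
\item[(B)] $|\nabla v_k|\le K$ on $\partial G_k$;
\item[(C)] $\Hn(\partial G_{k+1}\cap O)\ge\Hn(\partial G_k\cap O)+c_0$.
\end{itemize}
Here $K,c_0>0$ are independent of $k$. At each step, $\|d_{G_{k+1}}-d_{G_k}\|_\infty$ and $|G_k\setminus G_{k+1}|$ can be made as small as we wish.

Let $A_1=\Hn(\partial G_1\cap O)$ and $K_1=2|G_1|/A_1$, and suppose $G_k$ is given. We have $\int_{\partial G_k}|\nabla v_k|\,d\Hn=|G_k|\le|G_1|$ and $\Hn(\partial G_k\cap O)\ge A_1$. By Chebyshev's inequality there is a compact set $\Sigma\subset\partial G_k\cap O$ with $\Hn(\Sigma)\ge A_1/4$ on which $|\nabla v_k|<K_1$. For small $r$, a maximal $4r$-separated subset $\{q_i\}$ of $\Sigma$ has at least $c_nA_1r^{1-n}$ points.

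Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1=\chi(0)$, and a small $\theta=\theta(n,\epsilon)>0$. Obtain $G_{k+1}$ by moving each $x\in\partial G_k$ along the inner normal by the distance
\[
\theta r\sum_i\chi\big((x-q_i)/r\big).
\]
After dilation by $1/r$ about $q_i$, each dent converges in $C^2$ to the graph of $\theta\chi$ over a hyperplane as $r\to0$, uniformly in $i$. So each dent adds at least $c\theta^2r^{n-1}$ to the area, and (C) follows.

To check (A), choose $s_k\le r_0$ so small that $\partial G_k$ is a $\theta$-Lipschitz graph in every ball of radius $10s_k$ centered on it. For small $r$, $\partial G_{k+1}$ is a $C\theta$-Lipschitz graph in the concentric balls of radius $5s_k$. By the choice of $\theta$, $G_{k+1}$ is $(\epsilon/2,s_k)$-flat. At scales between $s_k$ and $r_0$ the flatness constant increases by at most $Cr/s_k$, because $\|d_{G_{k+1}}-d_{G_k}\|_\infty\le\theta r$. This gives (A) for small $r$.

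To check (B), note that $0\le v_{k+1}\le v_k$. Hence $|\nabla v_{k+1}|\le|\nabla v_k|$ on $\partial G_{k+1}\cap\partial G_k$. At any other point $x\in\partial G_{k+1}$ there is an exterior tangent ball $B_r(z)$. Since $x$ is within $2r$ of $\Sigma$, for small $r$ we have $v_{k+1}\le v_k\le C_nK_1r$ in $B_{2r}(z)$. A radial barrier in $B_{2r}(z)\setminus B_r(z)$ gives $|\nabla v_{k+1}(x)|\le C_n(K_1+1)$. Thus (B) holds with $K=\max\{\|\nabla v_1\|_\infty,C_n(K_1+1)\}$.

\smallskip
\noindent\emph{Step 3: the limit.}
By lower semicontinuity of the perimeter, there is $\eta_k>0$ such that $P(E)\ge P(G_k)/2$ whenever $|E\triangle G_k|\le\eta_k$. Choose the successive scales so small that
\[
\sum_k\|d_{G_{k+1}}-d_{G_k}\|_\infty\le\epsilon r_0,\qquad
\sum_{j\ge k}|G_j\setminus G_{j+1}|<\min\{\eta_k,|G_1|-V_0\}\quad\text{for all }k .
\]
Then $d_{G_k}$ decreases uniformly to a function $d$ with $|d|=\dist(\cdot,\{d=0\})$. Inequality \eqref{flat} passes to the limit at every zero of $d$, so $d$ takes both signs near each zero. Hence $G_\infty=\{d>0\}$ is $(\epsilon,r_0)$-flat, $d=d_{G_\infty}$, and $G_\infty=\Int\overline{G_\infty}$.

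By Lemma \ref{flatuniform}, $G_\infty$ and all $G_k$ are $M_1$-uniform. As $|\partial G_\infty|=0$, the sets $G_\infty$ and $\bigcap G_k$ differ by a null set. Therefore $|G_\infty|>V_0$ and $P(G_\infty)\ge P(G_k)/2$ for all $k$. By (C), $P(G_\infty)=\infty$.

Define $t$ and $t_k$ by $\alpha(t)=|G_\infty|-V_0$ and $\alpha(t_k)=|G_k|-V_0$, so that $t_k\to t$. Set
\[
\Omega_0=\Phi_t(G_\infty),\qquad E_k=\Phi_t(G_k),\qquad\Psi_k=\Phi_{t_k}\circ\Phi_t^{-1}.
\]
Then $\Omega_0\in\M$, and (i), (ii) and (iv) hold.

Finally, $|\nabla v_k|^2$ is subharmonic, so (B) gives $v_k\le Kd_{G_k}$ in $G_k$. We have $\Omega_0=G_\infty\cap\Phi_t(G_1)$, and $\Phi_t(G_1)$ is smooth. By comparison, the torsion function of $\Omega_0$ satisfies
\[
0\le v\le C\min\{d_{G_\infty},d_{\Phi_t(G_1)}\}=Cd_{\Omega_0}\qquad\text{in }\Omega_0 .
\]
The interior gradient estimate now gives (iii).
\end{proof}

\begin{remark}\label{necessary}
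Let $M>\sqrt2$ and $0\le f\in L^1(D)$. If $\J_m$ is bounded below on the pairs in $\A$ with $u$ Lipschitz, then $f$ has finite energy.
\end{remark}

\begin{proof}
For each smooth $\Omega\in\M$, the hypothesis and the trace inequality give $\int_\Omega f|\varphi|\le C_\Omega\|\varphi\|_{H^1}$. So it suffices to cover $D$ by finitely many such domains. This is trivial if $V_0=|D|$. Otherwise, rotated copies of $\Psi_1(E_1)$ cover the part of $D$ near $\partial D$, and balls of volume $V_0$ cover the rest.
\end{proof}

\section{A comparison inequality and proof of Theorem \ref{smooth}}

Let $\Omega_0,p,r_1$ be as in Proposition \ref{domain}, and let $\nu$ be the outer normal of $D$. We call $(U,\sigma)$ a \emph{calibration} if:
\begin{itemize}
\item $U$ is Lipschitz on $\overline D$ and vanishes on $\overline D\setminus\Omega_0$;
\item near $p$, $U$ is smooth up to $\partial D$ and $\partial_\nu U=-1$;
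\item $|\sigma|\le1$ in $D$, $\dv\sigma\in L^\infty(D)$, and $\sigma=\nabla U$ in $\Omega_0$.
\end{itemize}
Given a calibration, choose a ball $S\subset B_{r_1}(p)$ centered at $p$ in which the second condition holds and $|\nabla U|\ge1/2$. Choose $0\le a\in C_c^\infty(S)$ with $\partial_\nu a=0$ on $\partial D$ and $\int_{\partial D}a\,d\Hn=1$. For $0<m\le1$ put
\[
u_0=U+ma,\qquad\sigma_m=\sigma+m\nabla a,\qquad F=-\dv\sigma_m .
\]
Note that $T(u_0,\Omega_0)=m$.

\begin{lemma}\label{comparison}
Let $(u,\Omega)\in\A$ with $T=T(u,\Omega)<\infty$, and put
\[
N^2=\int_\Omega|\nabla(u-u_0)|^2\,dx+(T-m)^2,\qquad Z=(S\cap D)\setminus\Omega .
\]
Then $u$ has an extension $\tilde u\in H^1(D)$ such that
\begin{equation}\label{local}
\int_E\big(\tilde u^2+|\nabla\tilde u|^2\big)\,dx\le C(|E|+N^2)\qquad\text{for all measurable }E\subset D .
\end{equation}
Moreover,
\begin{equation}\label{main}
\begin{split}
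\J_m^F(u,\Omega)-\J_m^F(u_0,\Omega_0)\ge{}&\frac12\int_\Omega|\nabla u-\sigma_m|^2+\frac12(T-m)^2-Cm(|Z|+N^2)\\
&+\frac12\int_{\Omega_0\setminus\Omega}|\sigma_m|^2-\frac12\int_{\Omega\setminus\Omega_0}|\sigma_m|^2 .
\end{split}
\end{equation}
The constants do not depend on $m$.
\end{lemma}

\begin{proof}
Apply (P3) to $w=u-u_0$ and set $\tilde u=u_0+\bar w+\varphi$. We have $\|\varphi\|_{H^1}\le CN$, and $|\bar w|\le C(1+N)$ by \eqref{L1}. This gives \eqref{local}.

Completing squares, we find
\begin{equation}\label{identity}
\J_m^F(u,\Omega)=\frac12\int_\Omega|\nabla u-\sigma_m|^2-\frac12\int_\Omega|\sigma_m|^2+\frac{(T-m)^2}{2m}-\frac m2+\Big[T+\int_\Omega\dv(u\sigma_m)\Big].
\end{equation}
Since $U\in H_0^1(D)$ and $u_0=0$ in $D\setminus\Omega_0$,
\[
\int_{\Omega_0}\dv(u_0\sigma_m)=\int_D\dv(u_0\sigma_m)=m\int_{\partial D}a\,\partial_\nu u_0\,d\Hn=-m .
\]
Hence $\J_m^F(u_0,\Omega_0)=-\frac12\int_{\Omega_0}|\sigma_m|^2-\frac m2$.

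For a general pair, \eqref{flux} bounds the bracket in \eqref{identity} from below by $m\int_\Omega\dv(u\nabla a)$. Since $\partial_\nu a=0$, we have $\int_D\dv(\tilde u\nabla a)=0$. Therefore, by \eqref{local},
\[
\Big|\int_\Omega\dv(u\nabla a)\Big|=\Big|\int_Z\dv(\tilde u\nabla a)\Big|\le C(|Z|+N^2).
\]
This proves \eqref{main}.
\end{proof}

Both of our calibrations use the same boundary layer. For $0<\lambda\le1$ let
\[
y=R-|x|,\qquad h=h(y)=\lambda\big(1-e^{-y/\lambda}\big).
\]
In $D$ we have $h'=1-h/\lambda$ and $y\le(1+R)h/\lambda$. Fix $\zeta\in C_c^\infty(B_{r_1/4}(p))$ such that $0\le\zeta\le1$, $\zeta=1$ near $p$, and $\nabla\zeta\cdot\nabla y=0$ near $\partial D$.

\begin{proof}[Proof of Theorem \ref{smooth}(ii)]
Take $\phi\in C^\infty(\R^n)$ positive in $\Omega_0$ and zero elsewhere. After multiplying it by $e^{sx_1}$, we may assume that $\phi$ is constant on no ball in $\Omega_0$, because each ball with rational center and radius excludes at most one value of $s$. Put
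\[
U=\zeta h+\tau\phi,\qquad\sigma=\nabla U .
\]
Since $\nabla\phi=0$ on $\partial D$, for small $\lambda,\tau>0$ we have
\[
|\sigma|\le1-\frac h\lambda+Ch+C\tau y\le1\qquad\text{in }D .
\]
Thus $(U,\sigma)$ is a calibration. Avoiding countably many values of $\tau$, we may assume that $U$ too is constant on no ball in $\Omega_0$. Let $f=F=-\Delta u_0\in C^\infty(\overline D)$.

(a) Here $\sigma_m=\nabla u_0$, which vanishes in $D\setminus\Omega_0$. For small $m$ we have $|\nabla u_0|\ge1/4$ in $S\cap D$, so $|Z|\le16\int_{\Omega_0\setminus\Omega}|\nabla u_0|^2$. Decreasing $m$ further, we obtain from \eqref{main}
\[
\J_m(u,\Omega)-\J_m(u_0,\Omega_0)\ge\frac14N^2+\frac14\int_{\Omega_0\setminus\Omega}|\nabla u_0|^2\,dx .
\]
So $(u_0,\Omega_0)$ is a minimizer. If $\Omega$ is any optimal shape, then $\nabla u_0=0$ on the open set $\Omega_0\setminus\overline\Omega$, which must therefore be empty. As $|\partial\Omega|=0$ and $|\Omega|=|\Omega_0|$, we get $|\Omega\triangle\Omega_0|=0$.

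(b) By (a) and Theorem \ref{existence}, the domains of every minimizing sequence converge to $\Omega_0$ in $L^1$. Hence $\liminf P(\Omega_i)\ge P(\Omega_0)=\infty$.

(c) The optimal temperature has the form $u=ma+z$ with $z\in H_0^1(\Omega_0)$. Extend $z$ by zero and let $u_k=u\circ\Psi_k^{-1}$. Then $u_k-ma\in H_0^1(\Psi_k(E_k))$, so $T(u_k,\Psi_k(E_k))=m$. Also $u_k\to u$ in $H^1(D)$. Hence $\J_m(u_k,\Psi_k(E_k))\to\J_m(u,\Omega_0)$, and the domains $\Psi_k(E_k)$ are smooth. By (a), no domain of finite perimeter attains this value.
\end{proof}

\begin{remark}
The proof of {\rm(a)} uses only property {\rm(ii)} of Proposition \ref{domain}. So every domain in $\M$ with that property is the unique optimal shape for some smooth source and small $m$. For large $M$, one example is a disk from which a closed Koch snowflake has been removed.
\end{remark}

\section{Proof of Theorem \ref{positive}}

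In this section $\sqrt2<M<\sqrt3$, and $v$ is the torsion function of $\Omega_0$. We first continue its flux across the rough boundary.

\begin{lemma}\label{field}
There is $X\in L^\infty(\R^n,\R^n)$ with $\dv X\in L^\infty(\R^n)$ and $X=\nabla v$ in $\Omega_0$.
\end{lemma}

\begin{proof}
For $s>0$, Kato's inequality gives $\Delta(v-s)^+\ge-\chi_{\Omega_0}$ in $\R^n$. Hence $\mu=\Delta v+\chi_{\Omega_0}$ is a nonnegative measure supported on $\partial\Omega_0$. Since $v$ is Lipschitz, testing with a cutoff gives $\mu(B_r(z))\le Cr^{n-1}$ for all balls.

Let $G=\R^n\setminus\overline{\Omega_0}$ and $\rho=\dist(\cdot,\Omega_0)$. For $x\in\partial\Omega_0$ take the curve $\gamma$ of Lemma \ref{escape}. Put $t_i=(1-\beta/4)^i$ and $B^i=B_{\beta t_i/2}(\gamma(t_i))$ for $i\ge0$. For $z\in B^i$ we have
\[
\beta t_i/2\le\rho(z)\le|z-x|\le2t_i,
\]
so these balls have bounded overlap. Consecutive balls share a fixed fraction of their volume. Let $\varphi\in C_c^\infty(\R^n)$. Telescoping its averages over the $B^i$ and using the Poincar\'e inequality, we get
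\[
|\varphi(x)|\le C\int_{\{z\in G:\ |z-x|\le4\rho(z)/\beta\}}\rho(z)^{1-n}\big(|\varphi|+|\nabla\varphi|\big)(z)\,dz .
\]
Integrating in $x$ and using Fubini's theorem gives $\int|\varphi|\,d\mu\le C\int_G(|\varphi|+|\nabla\varphi|)$. By the Hahn--Banach theorem there are a bounded field $Y$ and a bounded function $k$, both zero outside $G$, with $\mu=k-\dv Y$. Then $X=\nabla v+Y$ satisfies $\dv X=k-\chi_{\Omega_0}$.
\end{proof}

Next we find a positive source for which $\Omega_0$ is optimal up to an error linear in the volume.

\begin{lemma}\label{background}
For every small $m>0$ there are $F_0\in L^\infty(D)$, $u_0\in ma+H_0^1(\Omega_0)$ with $a$ as in Section 5, and $b,C_1>0$, such that $F_0\ge b$ in $\Omega_0$, $F_0=0$ elsewhere, and
\begin{equation}\label{almost}
\J_m^{F_0}(u,\Omega)-\J_m^{F_0}(u_0,\Omega_0)\ge\frac18N^2-C_1|\Omega_0\setminus\Omega|
\end{equation}
for all $(u,\Omega)\in\A$ with $T(u,\Omega)<\infty$. Here $N$ is as in Lemma \ref{comparison}, and \eqref{local} holds.
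\end{lemma}

\begin{proof}
The function $v$ is smooth up to $\partial D$ in $B_{r_1}(p)$. Let $g=|\nabla v|$ on $\partial D\cap B_{r_1}(p)$, extended to be constant along rays from the origin. Then $|\nabla v-g\nabla y|\le Cy$ on $D\cap\supp\zeta$. For small $\tau>0$ put
\[
\psi=\zeta(1-\tau g),\qquad U=\tau v+\psi h,\qquad\sigma=\tau X+\nabla(\psi h).
\]
Outside $\supp\zeta$ we have $|\sigma|\le\tau\|X\|_\infty\le1$. On $D\cap\supp\zeta$ we may assume $\tau g\le1/2$, and for small $\tau,\lambda$,
\[
|\sigma|\le\tau g+(1-\tau g)h'+Ch+C\tau y\le1-\frac h{2\lambda}+Ch+C\tau y\le1 .
\]
Near $p$ we have $\partial_\nu U=-\tau g-(1-\tau g)=-1$. So $(U,\sigma)$ is a calibration. Moreover,
\[
-\Delta(\psi h)=\psi h'\Big(\frac1\lambda+\frac{n-1}{|x|}\Big)-2h'\,\nabla\psi\cdot\nabla y-h\Delta\psi\ge-C\lambda,
\]
because $h\le\lambda$, $h'=e^{-y/\lambda}$, and $\nabla\psi\cdot\nabla y=0$ near $\partial D$. Fix $\tau$, then a small $\lambda$, and then take $m$ small. This gives $F\ge b:=\tau/2$ in $\Omega_0$. Let $F_0=F\chi_{\Omega_0}$.

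Put $V=|\Omega_0\setminus\Omega|=|\Omega\setminus\Omega_0|$. In \eqref{main} we have $|Z|\le V$ and
\[
|\nabla u-\sigma_m|^2\ge\tfrac12|\nabla(u-u_0)|^2-\chi_{\Omega\setminus\Omega_0}\qquad\text{a.e. in }\Omega .
\]
Replacing $F$ by $F_0$ changes the energy of $(u,\Omega)$ by $\int_{\Omega\setminus\Omega_0}Fu$. By \eqref{local}, this is at most $CV^{1/2}(V+N^2)^{1/2}$ in absolute value. So the left side of \eqref{almost} is at least $(\frac14-Cm)N^2-CV^{1/2}N-CV$, which proves \eqref{almost} for small $m$.
\end{proof}

The error in \eqref{almost} will be paid for by hot spots that carry much energy and little flux.

\begin{lemma}\label{bump}
Let $Q$ be an open cube and $b,E>0$. There is $0\le w\in C_c^\infty(Q)$ with $-\Delta w\ge-b$ and $\int|\nabla w|^2=E$. If $n\ge3$ and $1\le q<\frac{2n}{n+2}$, then $\|\Delta w\|_{L^q}$ can be made arbitrarily small. Any such $w$ satisfies
\begin{equation}\label{bumpbound}
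\int_Q|\Delta w||\varphi|\le\int_Q\big(|\nabla w||\nabla\varphi|+2b|\varphi|\big)\qquad\text{for all }\varphi\in H^1(Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$ with pole at the center of $Q$, and let $\Gamma_s$ be its radial mollification at scale $s$. Let $0\le\chi\in C_c^\infty(Q\cap\{\Gamma>0\})$ equal $1$ near the center. Put $w=c_s\chi\Gamma_s$, with $c_s>0$ determined by $\int|\nabla w|^2=E$. As $s\to0$, we have $c_s=O(s^{(n-2)/2})$ if $n\ge3$, and $c_s=O(|\log s|^{-1/2})$ if $n=2$.

For small $s$, the function $-\Delta w/c_s$ is the sum of the mollifier and a bounded function independent of $s$. Hence $-\Delta w\ge-b$ for small $s$, and $\|\Delta w\|_{L^q}=O(c_ss^{n/q-n})\to0$ in the stated range. Finally, $|\Delta w|\le-\Delta w+2b$. Multiplying by $|\varphi|$ and integrating by parts gives \eqref{bumpbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
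Take $F_0,u_0,b,C_1$ from Lemma \ref{background} and $\delta$ from (P2). Put $L=4C_1+4$, and let $\epsilon>0$ be a small number to be fixed below. Subdividing a Whitney decomposition, partition $\Omega_0$, up to a null set, into open cubes $Q_j$ with
\begin{equation}\label{cubes}
\diam Q_j\le\epsilon\,\dist(Q_j,\partial\Omega_0)^{n/\delta}.
\end{equation}
Let $w_j$ be given by Lemma \ref{bump} in $Q_j$ with $E=L|Q_j|$, and set
\[
W=\sum_jw_j\in H_0^1(\Omega_0),\qquad f=F_0-\sum_j\Delta w_j\ge0 .
\]
Summing \eqref{bumpbound} shows that $f\in L^1(D)$ and that $f$ has finite energy. If $n\ge3$, we also require $\|\Delta w_j\|_{L^{q_j}}\le2^{-j}$ for some $q_j\uparrow\frac{2n}{n+2}$. This gives the stated integrability. We claim that
\begin{equation}\label{final}
\J_m^f(u,\Omega)-\J_m^f(u_0+W,\Omega_0)\ge V:=|\Omega_0\setminus\Omega|\qquad\text{for all }(u,\Omega)\in\A .
\end{equation}

We may assume $T(u,\Omega)<\infty$. We may also assume $\Omega=\Int\overline\Omega$. Indeed, $\Int\overline\Omega$ belongs to $\M$ and differs from $\Omega$ by a null set, and by (P3) $u$ extends to it with the same energy. Let
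\[
I=\{j:Q_j\subset\Omega\},\qquad I'=\{j:Q_j\cap\partial\Omega\ne\emptyset\},\qquad H=\bigcup_{j\in I'}Q_j .
\]
All other cubes are disjoint from $\Omega$.

We first show that $H$ is small. Let $x\in Q_j\cap\partial\Omega$ and $s=\dist(x,\partial\Omega_0)$. With $\gamma$ from Lemma \ref{escape} for $\Omega$, the ball $B_{\beta s/2}(\gamma(s/2))$ lies in $\Omega_0\setminus\Omega$. Hence $s^n\le CV$, and \eqref{cubes} gives $\diam Q_j\le C\epsilon V^{1/\delta}$. By (P2), for small $\epsilon$,
\begin{equation}\label{fewcubes}
|H|\le C_2\epsilon^\delta V .
\end{equation}

Now put $u'=u-\sum_{j\in I}w_j$, so that $T(u',\Omega)=T(u,\Omega)$, and let
\[
e_j=\int\Big(\frac12|\nabla w_j|^2+F_0w_j\Big)\,dx\ge\frac L2|Q_j| .
\]
Integration by parts in the cubes $Q_j$, $j\in I$, gives
\[
\J_m^f(u,\Omega)=\J_m^{F_0}(u',\Omega)-\sum_{j\in I}e_j+\sum_{j\in I'}\int_\Omega u'\Delta w_j\,dx .
\]
In the same way, $\J_m^f(u_0+W,\Omega_0)=\J_m^{F_0}(u_0,\Omega_0)-\sum_je_j$. The cubes with $j\notin I$ cover almost all of $\Omega_0\setminus\Omega$, so $\sum_{j\notin I}e_j\ge LV/2$.

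Let $N$ be associated with $(u',\Omega)$. By \eqref{bumpbound} and \eqref{local},
\[
\sum_{j\in I'}\int_\Omega|u'||\Delta w_j|\le C(L|H|)^{1/2}(|H|+N^2)^{1/2}\le\frac18N^2+C_3L|H| .
\]
The constants $C_2$ and $C_3$ do not depend on $\epsilon$. Combining these estimates with \eqref{almost} and \eqref{fewcubes}, we find that the left side of \eqref{final} is at least
\[
\Big(\frac L2-C_1-C_2C_3L\epsilon^\delta\Big)V .
\]
This is at least $V$ once $C_2C_3\epsilon^\delta\le1/4$, which proves \eqref{final}.

Property (a) follows from \eqref{final}. Since $u_0+W\in ma+H_0^1(\Omega_0)$ and $f$ has finite energy, (b) and (c) follow exactly as in the proof of Theorem \ref{smooth}.
\end{proof}

\end{document}
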